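\documentclass[runningheads]{llncs}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb}
\newcommand{\J}{\mathcal{J}}

\begin{document}
\title{Online Makespan Minimization:\\ Many Machines Are Harder Than Two}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}
\maketitle

\begin{abstract}
We study non-preemptive online makespan minimization on $m$ identical machines, with jobs arriving over time. On two machines the optimal deterministic competitive ratio is $\frac{5-\sqrt5}{2}\approx 1.382$. For $m\ge 3$ the best known lower bound was $1.3596$, which left open whether the two-machine ratio can be achieved on any number of machines.

We show that it cannot. Every deterministic algorithm has competitive ratio at least $5-\sqrt{13}>1.3944$ when $m\ge 6$, and at least $\frac{13-\sqrt{55}}{4}>1.3959$ when $m\ge 77$. The first bound holds even if the algorithm is given $\lfloor (m-6)/12\rfloor$ additional machines. We also improve the lower bound for $m=3,4,5$. Finally, we determine the asymptotic power of dynamic locking, the technique by which Wang, Ying and Zhang beat the ratio $1.5$ of LPT for each fixed $m$. If lock lengths depend only on the jobs already started, then the best attainable ratio tends to exactly $1.5$ as $m$ grows.

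\keywords{Online scheduling \and Makespan minimization \and Lower bounds.}
\end{abstract}

\section{Introduction}

In makespan minimization, jobs must be run on $m$ identical machines so that the last one finishes as early as possible. The online problem goes back to Graham~\cite{Graham} and has two standard formulations.
\begin{itemize}
\item Sequential (list) formulation: jobs are presented one by one, and each must be assigned to a machine before the next is seen.
\item Over-time formulation: each job becomes known at its release time. The algorithm may let it wait, but must run it to completion once it has started.
\end{itemize}
This paper is about the over-time formulation. An algorithm is $c$-competitive if on every input its makespan is at most $c$ times the optimum.

Chen and Vestjens~\cite{CV} proved in 1997 that LPT, which starts a longest pending job whenever a machine is free, is $1.5$-competitive. They also gave lower bounds of $\frac{5-\sqrt5}{2}\approx1.382$ for $m=2$ and $1.3473$ for general $m$. Noga and Seiden~\cite{NS} matched the two-machine bound with the SLEEPY algorithm, which locks the other machine for a while after each start. Li and Zhang~\cite{LZ} raised the general lower bound to $\frac{15-\sqrt{17}}{8}\approx1.3596$. Wang, Ying and Zhang~\cite{WYZ} extended SLEEPY to more machines. They obtained $1.482$ for $m=3$ and, using \emph{dynamic} locking, $1.5-\frac{1}{4^{20}m^2}$ for $m\ge4$.

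These results leave two basic questions. First, the lower bounds for $m\ge3$ are all below the optimal ratio for $m=2$. Does the problem really become harder with more machines, or can SLEEPY's ratio be achieved for every $m$? Second, Wang, Ying and Zhang propose stronger dynamic locks as a route to beating $1.5$ by a constant. How far can such locks go?

Our main theorem answers the first question.

\begin{theorem}\label{thm:main}
Every deterministic online algorithm has competitive ratio at least $5-\sqrt{13}>1.3944$ if $m\ge6$, and at least $\frac{13-\sqrt{55}}{4}>1.3959$ if $m\ge77$.
\end{theorem}

Thus every $m\ge 6$ is strictly harder than $m=2$. To our knowledge, no such separation was known for any $m$. It survives a linear number of spare machines.

\begin{theorem}\label{thm:extra}
Let $e\ge0$ be an integer and let $m\ge12e+6$. Every deterministic online algorithm with $m+e$ machines has competitive ratio at least $5-\sqrt{13}$ against the optimal schedule on $m$ machines.
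\end{theorem}

The same method handles the remaining values of $m$, so the lower bound improves for every $m\ge3$.

\begin{theorem}\label{thm:small}
Every deterministic online algorithm has competitive ratio greater than $1.3633$ if $m=3$, at least $8-2\sqrt{11}>1.3667$ if $m=4$, and at least $\frac{13-\sqrt{105}}{2}>1.3765$ if $m=5$.
\end{theorem}

For the second question, call an algorithm a \emph{locking algorithm} if it follows LPT but locks all machines after each start, for a time that is an arbitrary function of $m$ and of the jobs started so far. This class contains LPT, SLEEPY, and the algorithm of~\cite{WYZ} with any choice of parameters. It is shown in~\cite{WYZ} that a fixed locking parameter cannot beat $1.5$ when $m\ge6$. We show that, in the limit, no rule in the class can.

\begin{theorem}\label{thm:locking}
Let $m\ge2$. Every locking algorithm has competitive ratio at least
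\[
\frac32-\frac{1}{4\lfloor\log_2 m\rfloor+2}.
\]
Hence the best competitive ratio of a locking algorithm tends to $\frac32$ as $m\to\infty$.
\end{theorem}

Table~\ref{tab:results} lists the bounds for general algorithms. We prove no new upper bound, and we do not determine the optimal ratio for any $m\ge3$.

\begin{table}[htbp]
\centering
\caption{Deterministic lower bounds, truncated to four decimals. New bounds are in bold.}
\label{tab:results}
\begin{tabular}{|c|c|c|c|c|c|c|}
\hline
 & $m=2$ & $m=3$ & $m=4$ & $m=5$ & $m\ge6$ & $m\ge77$\\ \hline
Chen and Vestjens~\cite{CV} & 1.3819 (optimal) & 1.3472 & 1.3472 & 1.3472 & 1.3472 & 1.3472\\ \hline
Li and Zhang~\cite{LZ} & -- & 1.3596 & 1.3596 & 1.3596 & 1.3596 & 1.3596\\ \hline
This paper & -- & \textbf{1.3633} & \textbf{1.3667} & \textbf{1.3765} & \textbf{1.3944} & \textbf{1.3959}\\ \hline
\end{tabular}
\end{table}

\subsection{Our Techniques}

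The instance that defeats LPT releases two unit jobs and, as soon as both have started, $m-1$ jobs of size about $2$. The optimal schedule puts the unit jobs on one machine, while LPT makes a long job wait. To do better, an algorithm must leave a gap between the starts of the two unit jobs. This is the purpose of locking.

We take away the room for this gap. Before releasing a group of equal jobs, we occupy every machine with a shorter job. The first job of the group then cannot start early. The last one cannot start late, because the input may end with this group. The shorter jobs cost the optimal schedule nothing in the end: it finishes almost all of them before the long jobs arrive, and hides the rest on a machine that has slack.

Here is the whole instance for $m=6$, with $\gamma=4-\sqrt{13}$:
\begin{itemize}
\item six jobs of size $1$ at time $0$;
\item three jobs of size $2-\gamma$ at time $\gamma$;
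\item four jobs of size $4-4\gamma$ at time $3\gamma$.
\end{itemize}
An algorithm with ratio below $1+\gamma$ must start each of these \emph{waves} before the next one arrives, and so must put the jobs of a wave on different machines. There are thirteen jobs, so some machine receives one job of each wave and has load $7-5\gamma$. The optimum is $4-\gamma$, and the ratio of the two is exactly $1+\gamma$. A fourth wave applies the same obstruction once more and gives the stronger bound in Theorem~\ref{thm:main}.

Two ingredients are borrowed. Releasing long jobs just after the algorithm has committed comes from Chen and Vestjens~\cite{CV}. Forcing layers of equal jobs onto distinct machines is the standard device for lower bounds in the list formulation, going back to Faigle, Kern and Tur\'an~\cite{FKT}. In the list formulation the algorithm commits at once, whereas here each layer costs the adversary waiting time. Our contribution is a choice of layers for which the optimal schedule uses this time to dispose of older layers.

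Theorem~\ref{thm:locking} rests on a different observation. A locking algorithm starts unit jobs at the same times however many more are waiting. It must therefore leave a gap each time the number of started jobs doubles, and all these gaps must fit into a bounded interval.

\subsection{Paper Organization}
Section~\ref{sec:pre} defines the model and wave instances. Section~\ref{sec:overview} reduces Theorems~\ref{thm:main}--\ref{thm:small} to four conditions. We verify them for three waves in Section~\ref{sec:three} and for four waves in Section~\ref{sec:four}. Section~\ref{sec:bound} shows that no number of waves reaches $1.4$. Section~\ref{sec:m3} treats $m=3$, and Section~\ref{sec:hard} proves Theorem~\ref{thm:locking}.

\subsection{Further Related Work}

In the over-time formulation, Noga and Seiden~\cite{NS} proved a lower bound of $1.21207$ for randomized algorithms. Huang et al.~\cite{HKTWZ} allowed a running job to be killed and restarted. In that model they gave a $(1.5-\frac1{20000})$-competitive algorithm and a lower bound of $\sqrt{1.5}$. Our bounds concern deterministic algorithms without restarts.

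In the list formulation, layered instances have been refined by Albers~\cite{Albers} and by Rudin and Chandrasekaran~\cite{RC}, among others. Recently, Xiao and Tan~\cite{XT} proved a general lower bound of $1.887111$, and Janke~\cite{Janke} proved a lower bound above $\sqrt3$ for four machines. These results do not carry over to our setting, where the algorithm may postpone its decisions.

\section{Preliminaries}\label{sec:pre}

A job $j$ has a release time $r_j\ge0$ and a processing time, or size, $p_j>0$. Both are revealed at time $r_j$. A schedule gives the job a machine and a start time $s_j\ge r_j$, and the job occupies that machine during $[s_j,s_j+p_j)$. A machine runs at most one job at a time.

For a job set $\J$, let $\pi(\J)$ be the optimal makespan on $m$ machines, and let $\sigma(\J)$ be the makespan of the online algorithm. The algorithm has $M\ge m$ machines, and $M=m$ except where Theorem~\ref{thm:extra} is concerned. We assume only that it is deterministic and online: if two inputs contain the same jobs released before time $t$, then it makes the same decisions on them before time $t$.

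\subsection{Wave Instances}

\begin{definition}
Let $\gamma>0$. A \emph{$\gamma$-wave instance} is specified by positive integers $n_0,\dots,n_L$ and positive reals $T_0,\dots,T_L$. Set
\[
t_0=0,\qquad t_{i+1}=t_i+\gamma T_i,\qquad q_i=T_i-t_i .
\]
Wave $i$ consists of $n_i$ jobs of size $q_i$ released at time $t_i$. We write $\J_i$ for the union of waves $0,\dots,i$.
\end{definition}

A job of wave $i$ would finish at $T_i$ if it were started on release. The instance is fixed in advance, and the adversary chooses only the wave after which to stop.

\section{Overview of Our Analysis}\label{sec:overview}

We call a $\gamma$-wave instance \emph{hard} if it meets the following conditions.
\begin{align}
q_i&>\gamma T_i\quad\text{for } 0\le i\le L, \tag{Condition 1}\\
\pi(\J_i)&\le T_i\quad\text{for } 0\le i\le L, \tag{Condition 2}\\
n_0+\dots+n_L&>LM, \tag{Condition 3}\\
q_0+\dots+q_L&\ge(1+\gamma)T_L. \tag{Condition 4}
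\end{align}
Note that Condition 1 is equivalent to $t_{i+1}<T_i$.

\begin{lemma}[Wave Lemma]\label{lem:wave}
Given a hard $\gamma$-wave instance, every deterministic online algorithm has $\sigma(\J_i)\ge(1+\gamma)\pi(\J_i)$ for some $i$.
\end{lemma}

\begin{proof}
Suppose not. By Condition 2, $\sigma(\J_i)<(1+\gamma)T_i$ for every $i$. On input $\J_i$, each job of wave $i$ therefore starts before
\[
(1+\gamma)T_i-q_i=t_i+\gamma T_i=t_{i+1}.
\]
The inputs $\J_i$ and $\J_L$ agree before time $t_{i+1}$. So on input $\J_L$, too, every job of wave $i$ starts in $[t_i,t_{i+1})$. This interval has length $\gamma T_i$, which is less than $q_i$ by Condition 1. Hence no machine runs two jobs of the same wave.

By Condition 3, some machine runs more than $L$ jobs, so it runs one job of each of the $L+1$ waves. Condition 4 now gives $\sigma(\J_L)\ge q_0+\dots+q_L\ge(1+\gamma)T_L$, a contradiction.
\end{proof}

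It remains to construct hard instances.

\begin{proof}[of Theorems~\ref{thm:main}, \ref{thm:extra} and \ref{thm:small}]
Apply Lemma~\ref{lem:wave} to the following instances.
\begin{itemize}
\item Lemma~\ref{lem:three} with $N=2$ requires $m\ge12e+6$ and gives $\gamma=4-\sqrt{13}$. This proves Theorem~\ref{thm:extra} and, with $e=0$, the first bound of Theorem~\ref{thm:main}.
\item Lemma~\ref{lem:four} gives the second bound of Theorem~\ref{thm:main}.
\item Lemma~\ref{lem:three} with $e=0$ gives $\gamma=\frac{11-\sqrt{105}}2$ for $m=5$, $N=3$, and $\gamma=7-2\sqrt{11}$ for $m=4$, $N=4$. Together with Lemma~\ref{lem:m3} for $m=3$, this proves Theorem~\ref{thm:small}.
\end{itemize}
\end{proof}

\section{Basic Discussion: Three Waves}\label{sec:three}

In all our instances, wave $0$ consists of $m$ unit jobs and $T_0=1$. The parameter $N$ below bounds the number of unit jobs per machine in the offline schedule for $\J_1$.

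\begin{lemma}\label{lem:three}
Let $e\ge0$ and $N\ge2$ be integers, let $k=2e+1$, and suppose that $N(m-3k)\ge m$. Let $\gamma$ be the smaller root of
\begin{equation}\label{eq:three}
\gamma^2-(3N+2)\gamma+N+1=0 .
\end{equation}
Then there is a hard $\gamma$-wave instance for $M=m+e$.
\end{lemma}

\begin{proof}
The left side of \eqref{eq:three} is positive at $\frac13$ and negative at $\frac12$, so $\frac13<\gamma<\frac12$. Take the following waves.
\[
\begin{array}{c|c|c|c|c}
i & n_i & t_i & T_i & q_i\\ \hline
0 & m & 0 & 1 & 1\\
1 & 3k & \gamma & N & N-\gamma\\
2 & m-2k & (N+1)\gamma & 2N-\gamma & 2N-(N+2)\gamma
\end{array}
\]
There are $2m+k=2M+1$ jobs, which gives Condition 3. Condition 4 holds with equality, since
\[
q_0+q_1+q_2-(1+\gamma)T_2=\gamma^2-(3N+2)\gamma+N+1=0 .
\]
For Condition 1, we have $t_1=\gamma<T_0$ and $t_2=(N+1)\gamma<T_1$. The equality above also gives $q_2-\gamma T_2=T_2-q_0-q_1=N-1>0$.

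We now check Condition 2. Clearly $\pi(\J_0)=1$. For $\J_1$, run the jobs of wave $1$ on $3k$ machines during $[\gamma,N)$. The other $m-3k$ machines can run $N(m-3k)\ge m$ unit jobs by time $N$.

For $\J_2$, use three types of machines.
\begin{itemize}
\item Each of $k$ machines runs two jobs of wave $1$ from time $\gamma$, finishing at $\gamma+2q_1=T_2$.
\item Each of $k$ machines runs two unit jobs and then a job of wave $1$, finishing at $2+N-\gamma\le T_2$.
\item Each of $m-2k$ machines runs a unit job during $[0,1)$ and a job of wave $2$ during $[t_2,T_2)$. This is feasible because $t_2\ge3\gamma>1$.
\end{itemize}
These $m$ machines run $m$ unit jobs, $3k$ jobs of wave $1$ and $m-2k$ jobs of wave $2$. Thus $\pi(\J_2)\le T_2$.
\end{proof}

\section{Further Discussion: Four Waves}\label{sec:four}

In Section~\ref{sec:three}, wave $0$ delays the start of wave $1$. We now let wave $1$ delay wave $2$ in turn. For this, wave $1$ has to occupy most of the machines, so we set $T_1=4$ and give it about $\frac34m$ jobs.

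\begin{lemma}\label{lem:four}
Let $M=m\ge77$ and $\gamma=\frac{9-\sqrt{55}}4$. Then there is a hard $\gamma$-wave instance.
\end{lemma}

\begin{proof}
We have $8\gamma^2-36\gamma+13=0$ and $0.3959<\gamma<0.396$. Let $F=\lceil m/4\rceil$, and take the following waves.
\[
\begin{array}{c|c|c|c|c}
i & n_i & t_i & T_i & q_i\\ \hline
0 & m & 0 & 1 & 1\\
1 & m-F & \gamma & 4 & 4-\gamma\\
2 & 2F+4 & 5\gamma & 8-\gamma & 8-6\gamma\\
3 & m-F-3 & 13\gamma-\gamma^2 & 16-7\gamma & 16-20\gamma+\gamma^2
\end{array}
\]
Here $1<t_2<2$ and $4.9<t_3<5$. There are $3m+1$ jobs, which gives Condition 3. Condition 4 holds with equality, since
\[
q_0+q_1+q_2+q_3-(1+\gamma)T_3=8\gamma^2-36\gamma+13=0 .
\]
For Condition 1, we have $t_1<T_0$, $t_2<T_1$ and $t_3<T_2$. Also $q_3-\gamma T_3=T_3-q_0-q_1-q_2=3>0$. It remains to check Condition 2, which is clear for $\J_0$.

\smallskip\noindent\emph{Schedule for $\J_1$.}
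Run wave $1$ on $m-F$ machines during $[\gamma,4)$. The other $F$ machines run the unit jobs, at most four each.

\smallskip\noindent\emph{Schedule for $\J_2$.}
Let $R=m-2F-4>0$ and $U=\lceil R/4\rceil$.
\begin{itemize}
\item Each of $2F+4$ machines runs a unit job during $[0,1)$ and a job of wave $2$ during $[t_2,T_2)$.
\item Each of $U$ machines runs at most four unit jobs and then at most one job of wave $1$, finishing by $4+q_1=T_2$. These machines take the remaining $R$ unit jobs.
\item Each of $R-U$ machines runs at most two jobs of wave $1$ from time $\gamma$, finishing by $\gamma+2q_1=T_2$.
\end{itemize}
This provides $2R-U\ge\frac{7R-3}4$ places for the $m-F$ jobs of wave $1$. The inequality $\frac{7R-3}4\ge m-F$ is equivalent to $3m\ge10F+31$. It holds because $F\le\frac{m+3}4$ and $m\ge77$.

\smallskip\noindent\emph{Schedule for $\J_3$.}
We use four types of machines.
\begin{itemize}
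\item Each of $F+1$ machines runs a unit job during $[0,1)$ and two jobs of wave $2$ from time $t_2$, finishing at $t_2+2q_2=T_3$.
\item Each of two machines runs two jobs of wave $1$ from time $\gamma$ and then a job of wave $2$, finishing at $T_2+q_2=T_3$.
\item Each of $m-F-4$ machines runs a unit job and then a job of wave $1$, which ends at $5-\gamma<t_3$. It then runs a job of wave $3$ during $[t_3,T_3)$.
\item One machine runs three unit jobs during $[0,3)$ and a job of wave $3$ during $[t_3,T_3)$.
\end{itemize}
These are $m$ machines in total. The numbers of jobs they run from waves $0,1,2,3$ are, respectively,
\begin{gather*}
(F+1)+(m-F-4)+3=n_0,\qquad 4+(m-F-4)=n_1,\\
2(F+1)+2=n_2,\qquad (m-F-4)+1=n_3 .
\end{gather*}
Thus $\pi(\J_3)\le T_3$.
\end{proof}

\section{Bound of $\gamma$}\label{sec:bound}

Since a fourth wave helps, one may hope to approach $1.5$ with many waves. In fact, Lemma~\ref{lem:four} is within $0.005$ of the best that the Wave Lemma can give. The next statement limits our method only, and is not an upper bound on the competitive ratio.

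\begin{proposition}\label{prop:limit}
There is no hard $\gamma$-wave instance with $\gamma\ge0.4$.
\end{proposition}

\begin{proof}
Suppose there is one. In a schedule for $\J_i$ with makespan at most $T_i$, every job of wave $i$ runs exactly during $[t_i,T_i)$. So $n_i\le m$ by Condition 2. Condition 3 then implies $n_i+n_{i+1}>m$ for all $i<L$.

Hence, in a schedule for $\J_{i+1}$ with makespan at most $T_{i+1}$, two jobs from waves $i$ and $i+1$ share a machine. A job of wave $i+1$ occupies all of $[t_{i+1},T_{i+1})$, and no job of wave $i$ finishes before $T_i>t_{i+1}$. So both jobs belong to wave $i$, and
\[
T_{i+1}\ge t_i+2q_i=2T_i-t_i .
\]
Define $\Phi_i(\lambda,\mu)=\lambda t_i+\mu T_i-\sum_{j<i}q_j$. Using $t_{i+1}\ge t_i+0.4\,T_i$ and $q_i=T_i-t_i$, we get for all $\lambda,\mu\ge0$
\[
\Phi_{i+1}(\lambda,\mu)\ \ge\ \Phi_i(\lambda-\mu+1,\ 0.4\lambda+2\mu-1).
\]
In particular,
\begin{align*}
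\Phi_{i+1}(1,\,0.4)&\ge\Phi_i(1.6,\,0.2),\\
\Phi_{i+1}(1.6,\,0.2)&\ge\Phi_i(2.4,\,0.04),\\
\Phi_{i+1}(2.4,\,0.04)&\ge\Phi_i(3.36,\,0.04)\ge\Phi_i(2.4,\,0.04).
\end{align*}
Since $\Phi_0(\lambda,\mu)=\mu T_0$, induction shows that $\Phi_i$ is positive at $(1,0.4)$, $(1.6,0.2)$ and $(2.4,0.04)$ for every $i$. But $\Phi_L(1,0.4)>0$ says that $q_0+\dots+q_L<1.4\,T_L$, contradicting Condition 4.
\end{proof}

\section{Further Discussion on $m=3$}\label{sec:m3}

Lemma~\ref{lem:three} needs at least four machines. With three, we enlarge wave $1$ until the last wave arrives at time $2$. The optimal schedule can then finish two unit jobs in front of a long job.

\begin{lemma}\label{lem:m3}
Let $M=m=3$, and let $\gamma$ be the root of $\gamma^3+\gamma^2-6\gamma+2=0$ in $(0.3633,0.3634)$. Then there is a hard $\gamma$-wave instance.
\end{lemma}

\begin{proof}
The polynomial changes sign on the stated interval. Let $N=\frac2\gamma-1$, so that $4.5<N<4.51$ and $(N+1)\gamma=2$. Take the following waves.
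\[
\begin{array}{c|c|c|c|c}
i & n_i & t_i & T_i & q_i\\ \hline
0 & 3 & 0 & 1 & 1\\
1 & 2 & \gamma & N & N-\gamma\\
2 & 2 & 2 & 2N-\gamma & 2N-\gamma-2
\end{array}
\]
There are seven jobs, which gives Condition 3. Using $N\gamma=2-\gamma$, we obtain
\[
q_0+q_1+q_2-(1+\gamma)T_2=N-1-\gamma-2N\gamma+\gamma^2=\frac{\gamma^3+\gamma^2-6\gamma+2}{\gamma}=0,
\]
which gives Condition 4. Condition 1 holds because $t_1<T_0$, $t_2<T_1$ and $q_2-\gamma T_2=T_2-q_0-q_1=N-1>0$.

Condition 2 is clear for $\J_0$. For $\J_1$, one machine runs the three unit jobs, and each of the other two runs a job of wave $1$ during $[\gamma,N)$. For $\J_2$, one machine runs both jobs of wave $1$, finishing at $\gamma+2q_1=T_2$. The other two finish the unit jobs by time $2$ and then run the jobs of wave $2$ during $[2,T_2)$.
\end{proof}

\section{Hard Instance for Locking}\label{sec:hard}

We first define the class in Theorem~\ref{thm:locking} precisely.

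\begin{definition}
A \emph{locking algorithm} starts a longest pending job whenever some machine is free and no lock is in force. After starting job $j$, it locks all machines until time $s_j+\ell_j$. The length $\ell_j\ge0$ may be any function of $m$ and of the release times, sizes and start times of the jobs started so far, including $j$.
\end{definition}

LPT has $\ell_j=0$. The algorithm of~\cite{WYZ} has $\ell_j=\alpha\lambda^{-s_j/p_j}p_j$ for parameters $\alpha$ and $\lambda$. We use only the following property of the class.

\begin{lemma}\label{lem:oblivious}
For every locking algorithm there are times $0\le x_1\le\dots\le x_m$ such that, for every $K\le m$, on the input of $K$ unit jobs released at time $0$ the algorithm starts the jobs at $x_1,\dots,x_K$.
\end{lemma}

\begin{proof}
While a job is pending, fewer than $m$ jobs have been started, so some machine is free. The first job therefore starts at $0$, and each later job starts as soon as all earlier locks have expired. By induction, these times do not depend on $K$.
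\end{proof}

\begin{proof}[of Theorem~\ref{thm:locking}]
Let $h=\lfloor\log_2m\rfloor$ and $\gamma=\frac h{2h+1}<\frac12$, so that $1+\gamma=\frac32-\frac1{4h+2}$. Suppose that $\sigma(\J)<(1+\gamma)\pi(\J)$ for every $\J$. The input of $m$ unit jobs at time $0$ has optimum $1$, so $x_m<\gamma$. We claim that
\begin{equation}\label{eq:double}
x_{2k}\ge x_k+1-2\gamma\qquad\text{whenever } 1\le k\le m/2 .
\end{equation}
Otherwise, choose $t$ with $x_{2k}<t<\min\{\gamma,\ x_k+1-2\gamma\}$. Release $2k$ unit jobs at time $0$ and $m-k$ long jobs of size $2-t$ at time $t$. Pairing the unit jobs on $k$ machines shows that the optimum is at most $2$.

The algorithm must therefore start every long job in $[t,t+2\gamma)$. Since $2\gamma<2-t$, it needs $m-k$ different machines for them. However, it starts the unit jobs at $x_1,\dots,x_{2k}$, on different machines because $x_{2k}<1$. The last $k+1$ of these jobs start before $t$ and run until at least $x_k+1>t+2\gamma$. Only $m-k-1$ machines remain, a contradiction. This proves \eqref{eq:double}.

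Summing \eqref{eq:double} over $k=1,2,4,\dots,2^{h-1}$ gives
\[
x_m\ge x_{2^h}\ge h(1-2\gamma)=\gamma,
\]
which contradicts $x_m<\gamma$. This proves the lower bound. The statement about the limit follows because LPT is a locking algorithm and is $\frac32$-competitive for every $m$~\cite{CV}.
\end{proof}

\section{Conclusion}

We have raised the deterministic lower bound for every $m\ge3$ and shown that the optimal two-machine ratio cannot be attained on six or more machines. We have also shown that the best ratio of a locking algorithm tends to $1.5$. The optimal ratio for $m\ge3$ remains undetermined, and our results point to two directions.
\begin{itemize}
\item On the lower-bound side, Proposition~\ref{prop:limit} shows that reaching $1.4$ requires an argument beyond the Wave Lemma, such as unequal jobs within a wave or an adversary that adapts its releases. We also do not know whether three, four or five machines are harder than two.
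\item On the algorithmic side, the proof of Theorem~\ref{thm:locking} applies to every deterministic algorithm with the property in Lemma~\ref{lem:oblivious}. To beat $1.5$ by a constant for all $m$, an algorithm must therefore let its start times depend on the jobs that are still waiting. It would be interesting to know whether such an algorithm can reach $1.4$.
\end{itemize}

\begin{thebibliography}{11}
\bibitem{Albers} Albers, S.: Better bounds for online scheduling. SIAM J. Comput. 29(2), 459--473 (1999)
\bibitem{CV} Chen, B., Vestjens, A.P.A.: Scheduling on identical machines: How good is LPT in an on-line setting? Oper. Res. Lett. 21(4), 165--169 (1997)
\bibitem{FKT} Faigle, U., Kern, W., Tur\'an, G.: On the performance of on-line algorithms for partition problems. Acta Cybernetica 9(2), 107--119 (1989)
\bibitem{Graham} Graham, R.L.: Bounds for certain multiprocessing anomalies. Bell System Tech. J. 45(9), 1563--1581 (1966)
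\bibitem{HKTWZ} Huang, Z., Kang, N., Tang, Z.G., Wu, X., Zhang, Y.: Online makespan minimization: The power of restart. In: APPROX/RANDOM (2018). arXiv:1806.02207
\bibitem{Janke} Janke, M.: Lower bounds above $\sqrt3$ for online makespan minimization on four identical machines. arXiv:2611.10440 (2026)
\bibitem{LZ} Li, S., Zhang, Y.: On-line scheduling on parallel machines to minimize the makespan. J. Syst. Sci. Complex. (2016). doi:10.1007/s11424-015-3252-8
\bibitem{NS} Noga, J., Seiden, S.S.: An optimal online algorithm for scheduling two machines with release times. Theor. Comput. Sci. 268(1), 133--143 (2001)
\bibitem{RC} Rudin III, J.F., Chandrasekaran, R.: Improved bounds for the online scheduling problem. SIAM J. Comput. 32(3), 717--735 (2003)
\bibitem{WYZ} Wang, Z., Ying, Z., Zhang, Y.: Online makespan minimization: Beat LPT by dynamic locking. arXiv:2311.11195 (2023)
\bibitem{XT} Xiao, J., Tan, Z.: Improved lower bounds for online parallel machine scheduling. arXiv:2611.32565 (2026)
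\end{thebibliography}

\end{document}
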